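\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Lop}{\mathcal L}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

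\begin{document}

\title{Sharp growth of Sobolev mixing constants on moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fletcher and Krishtal proved that the optimal Sobolev mixing constant $A_f$ is a proper function on the moduli space of rational maps of degree $d$. We determine its size. Up to absolute constants, $A_f^2$ equals $1+d^{-2}\log^+(1/|\res[f]|)$, where $\res$ is the minimal resultant. Along a meromorphic family, $A_{f_t}^2/\log(1/|t|)$ converges. The minimum of $A_f^2$ in degree $d$ exceeds the value for spherical area by an amount comparable to $1/d$, and in large degree no Latt\`es map attains it. We also prove properness, with the exact order of growth, for uniformly quasiregular maps of $S^n$ in every dimension, and of every closed manifold that is not a simply connected rational homology sphere. The proofs rest on comparing $A_f$ with the dual Sobolev distance between the equilibrium measure and volume.
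\end{abstract}

\maketitle

\section{Introduction}

A rational map $f$ of degree $d\ge2$ mixes $W^{1,2}$ observables against bounded ones at the rate $d^{-k/2}$ \cite{DNS07,DS06}. Fletcher and Krishtal \cite{FK} showed that the best prefactor is a trace constant $A_f$ of the equilibrium measure. Their main theorem states that $A_f$ is continuous and proper on the moduli space $\mathcal M_d=\Rat_d/\mathrm{PSL}_2(\C)$.

Their proof goes through the atomic limit measures of DeMarco and Faber \cite{DF14}. It gives no rate of growth, does not compare different degrees, and is confined to dimension two. They ask whether a Latt\`es map can minimize $A_f$, and they leave open the extension of the compactness theorem to uniformly quasiregular maps.

We replace the limiting argument by two-sided inequalities. These give the growth of $A_f$ at infinity, its minimum in large degree, and the compactness theorem in all dimensions.

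\subsection{Growth in rational moduli}

Let $M$ be a closed, connected, oriented Riemannian manifold of dimension $n\ge2$, with normalized volume $m$, and put $\Dcal=C(M)\cap W^{1,n}(M)$. For a probability measure $\nu$, define
\begin{equation}\label{eq:def-A}
 E(v)=\Big(\int_M|\dd v|^n\,\dd m\Big)^{1/n},\qquad
 A(\nu)=\sup_{\substack{v\in\Dcal\\E(v)>0}}\frac{\norm{v-\nu(v)}_{L^1(\nu)}}{E(v)}.
\end{equation}
We write $A_f=A(\mu_f)$, where $\mu_f$ is the equilibrium measure. Observables may be taken real or complex. This choice affects the value of $A(\nu)$, but all results hold for both choices unless one is specified. The symbol $S^n$ denotes the unit round sphere. On $S^2$ we put $A_*=A(m)$. For real observables, Lemma~\ref{lem:round} gives
\[
 A_*^2=2\log2-1.
\]

Let $F=(P,Q)$ be a homogeneous lift of $f\in\Rat_d$. Evaluating the Euclidean norm $\norm F$ at unit vectors of $\C^2$ gives a function on $S^2$. Set
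\begin{equation}\label{eq:def-rho}
 \rho(f)=\frac2{d^2}\Big(2d\int\log\norm F\,\dd m-\log|\Res F|\Big)+1-\frac1d,
\end{equation}
and let $\rho[f]$ be the infimum of $\rho$ over the conjugacy class. In terms of the min invariant $m_\C(f)$ of Jacobs \cite{Jac}, we have $\rho[f]=4m_\C(f)/d+1-1/d$. Following Favre and Gong \cite{FG}, let $|\res[f]|$ be the supremum of $|\Res F|$ over lifts of conjugates of $f$ whose largest coefficient has modulus one.

\begin{theorem}\label{thm:resultant}
For every $d\ge2$ and $f\in\Rat_d$, we have $\rho[f]\ge0$ and
\begin{equation}\label{eq:two-sided}
 A_*^2+\frac{\rho[f]}{90}\le A_f^2\le\big(A_*+7\sqrt{\rho[f]}\big)^2.
\end{equation}
Consequently, with a constant $C$ independent of both $f$ and $d$,
\begin{equation}\label{eq:res}
 C^{-1}A_f^2\le1+\frac1{d^2}\log^+\frac1{|\res[f]|}\le CA_f^2.
\end{equation}
\end{theorem}

The function $-\log|\res|$ is proper on $\mathcal M_d$ \cite{FG}, so \eqref{eq:res} contains the compactness criterion of \cite[Theorem 1.1]{FK}. Along one-parameter degenerations the comparison becomes an asymptotic formula.

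\begin{theorem}\label{thm:limit}
Let $f_t\in\Rat_d$, $0<|t|<t_0$, be a holomorphic family whose coefficients are meromorphic at $0$. Then the limit
\[
 \alpha=\lim_{t\to0}\frac{A_{f_t}^2}{\log(1/|t|)}
\]
exists and is finite. It is positive if and only if $[f_t]$ tends to infinity in $\mathcal M_d$.
\end{theorem}

Formula \eqref{eq:alphaN} computes $\alpha$ from the Puiseux expansions of iterated preimages. For the quadratic family $z(z-1)/(2(z-1)+t)$, whose constants were shown to diverge in \cite[Theorem 1.4]{FK}, we find $A_{f_t}^2\sim\log(1/|t|)$.

The lower bound in \eqref{eq:two-sided} also identifies the smallest possible constant.

\begin{theorem}\label{thm:minimum}
There are absolute constants $c,C>0$ such that, for every $d\ge2$,
\[
 A_*^2+\frac cd\le\min_{f\in\Rat_d}A_f^2\le A_*^2+\frac Cd.
\]
For all sufficiently large $d$, no Latt\`es map attains this minimum.
\end{theorem}

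This answers the question following \cite[Corollary 6.7]{FK} in large degree. We do not identify the minimizers in any individual degree, and the Latt\`es question remains open for small $d$.

\subsection{Uniformly quasiregular maps}

Fix $d\ge2$ and $K\ge1$. Let $\Ucal=\Ucal_{d,K}(M)$ be the space of degree $d$ self-maps of $M$ all of whose iterates are $K$-quasiregular, with the uniform topology. Let $H$ be the orientation-preserving M\"obius group if $M=S^n$, and the trivial group otherwise. It acts on $\Ucal$ by conjugation.

Fix $0<\tau<1/e$ so small that balls of radius $10\tau$ have measure at most $1/2$ and lie in $2$-bi-Lipschitz normal charts. Put
\[
 \delta(f)=\max\{t\le\tau:\diam f(B(x,t))\le\tau\text{ for all }x\},\qquad
 L(f)=\log\frac1{\delta(f)},
\]
and let $L[f]=\inf_{h\in H}L(h\circ f\circ h^{-1})$.

\begin{theorem}\label{thm:uqr}
Suppose that $M=S^n$, $n\ge2$, or that $M$ is not a simply connected rational homology sphere. Then $A_f$ descends to a continuous function on $\Ucal/H$ with compact sublevel sets, and
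\begin{equation}\label{eq:uqr-growth}
 C^{-1}L[f]^{(n-1)/n}\le A_f\le CL[f]^{(n-1)/n},\qquad C=C(M,d,K).
\end{equation}
On an arbitrary $M$, a family is relatively compact in $\Ucal$ if and only if its constants $A_f$ are bounded and its equilibrium measures do not accumulate at a point mass.
\end{theorem}

In \cite{FK} the energy is measured in an invariant conformal structure. An ellipticity bound $\Lambda$ for that structure bounds $K$, and the resulting constant differs from ours by a factor of at most $\Lambda$. Thus \eqref{eq:uqr-growth} and the compactness criteria apply to it too. For simply connected rational homology spheres other than $S^n$, we prove only the criterion that includes the condition on point masses.

\subsection{Earlier work and the proofs}

We take from \cite{FK} the energy contraction, the telescoping estimate, the stability of $A(\nu)$, and the idea of balancing the equilibrium measure. The main new ingredient in dimension two is Proposition~\ref{prop:hersch}, which shows that spherical area minimizes $A(\nu)$, with a quadratic remainder. It is an $L^1$ counterpart of Hersch's eigenvalue inequality \cite{Her70} and of its $W^{-1,2}$ stability, due to Karpukhin, Nahon, Polterovich and Stern \cite{KNPS}. The link with resultants is a one-step analogue of DeMarco's capacity formula \cite{DeM03}. Theorem~\ref{thm:limit} parallels Favre's asymptotics for Lyapunov exponents \cite{Fav20}.

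Noncompact families of quasiregular maps of fixed degree and dilatation were analyzed by Pankka and Souto \cite{PS}. They showed that such families occur only when the target is a rational homology sphere. The new content of Theorem~\ref{thm:uqr} therefore concerns those manifolds.

Section~\ref{sec:discrepancy} collects the estimates common to all dimensions, and Section~\ref{sec:round} treats spherical area. Section~\ref{sec:resultant} proves Theorems~\ref{thm:resultant} and \ref{thm:limit}. Sections~\ref{sec:minimum} and \ref{sec:uqr} prove Theorems~\ref{thm:minimum} and \ref{thm:uqr}. Section~\ref{sec:examples} contains two examples.

\section{The discrepancy and the trace constant}\label{sec:discrepancy}

We compare $A_f$ with the distance from $\mu_f$ to $m$, and that distance with a quantity involving only one iterate. For a measure $\sigma$ of total mass zero, write
\[
 \norm\sigma_*=\sup\{|\sigma(v)|:v\in\Dcal,\ E(v)\le1\}.
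\]
Smooth test functions give the same supremum. By \cite[Lemma 6.1]{FK} and its proof, probability measures satisfy
\begin{equation}\label{eq:stability}
 A(\mu)\le A(\nu)+2\norm{\mu-\nu}_*.
\end{equation}

\subsection{Transfer estimates}

Let $f\in\Ucal$, and put $r=d^{-1/n}$ and $\kappa=K^{1/n}$. Rational maps are the case $M=S^2$, $K=1$. Let $\Lop=d^{-1}f_*$ be the normalized transfer operator, and set
\[
 m_k=d^{-k}(f^k)^*m,\qquad b_f=\norm{m_1-m}_*.
\]
The number $b_f$ is finite by higher integrability of the Jacobian $J_f$. The measures $m_k$ converge weakly to $\mu_f$, which is non-atomic and satisfies $f^*\mu_f=d\mu_f$ \cite{OP14}.

The operator $\Lop$ preserves $\Dcal$. Local inverse branches $g$ of $f^k$ satisfy $\norm{Dg}^n\le KJ_g$, so Jensen's inequality and change of variables, as in \cite[Lemma 2.1]{FK}, give
\begin{equation}\label{eq:contraction}
 E(\Lop^kv)\le\kappa r^kE(v).
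\end{equation}
Apply this to the two identities
\[
 (m_{k+1}-m_k)(v)=(m_1-m)(\Lop^kv),\qquad
 (m_1-m)(v)=(\mu_f-m)(v-\Lop v).
\]
We obtain
\begin{equation}\label{eq:b-mu}
 \norm{\mu_f-m_k}_*\le\frac{\kappa r^k}{1-r}\,b_f\quad(k\ge0),\qquad
 b_f\le(1+\kappa r)\norm{\mu_f-m}_*.
\end{equation}

\subsection{Balanced measures}

A probability $\nu$ on $S^n\subset\R^{n+1}$ is \emph{balanced} if $\int x\,\dd\nu=0$. Every non-atomic probability has a balanced M\"obius image \cite[Section 11]{DE86}. M\"obius conjugation transports $\mu_f$ and preserves $E$, so it preserves $A_f$ \cite[Proposition 6.3]{FK}. Hence every class in $\Ucal_{d,K}(S^n)$ has a representative with balanced equilibrium measure.

In general, fix a smooth embedding of $M$ in a Euclidean space, the standard one for $S^n$, and let
\[
 s(\nu)=\int\Big|x-\int y\,\dd\nu(y)\Big|\,\dd\nu(x).
\]
This function is weakly continuous, vanishes only on point masses, and equals one on balanced measures.

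\begin{lemma}\label{lem:spread}
If $A(\nu)<\infty$, then $s(\nu)\big(1+\norm{\nu-m}_*\big)\le C_MA(\nu)$.
\end{lemma}

\begin{proof}
Write $A=A(\nu)$ and $\chi_i=x_i-\nu(x_i)$. All $L^1$ norms in this proof refer to $\nu$. We have $\norm{\chi_i}_1\le CA$. Take $v$ with $m(v)=0$ and $E(v)\le1$, and put $a=\nu(v)$. Since $\chi_i$ is bounded and $\nu(\chi_i)=0$,
\[
 |\nu(\chi_iv)|\le\norm{\chi_i(v-a)}_1\le CA.
\]
The Poincar\'e inequality for $m$ gives $E(\chi_iv)\le C$. Thus $\norm{\chi_iv}_1\le|\nu(\chi_iv)|+CA\le CA$, and so $|a|\norm{\chi_i}_1\le CA$. Sum over $i$ and take the supremum over $v$.
\end{proof}

\section{The round measure}\label{sec:round}

On $S^2$ the norm $\norm\cdot_*$ is a Hilbert norm, and averaging over rotations sharpens Lemma~\ref{lem:spread}. We identify an integrable function $\xi$ with the measure $\xi m$.

Let $\sigma_\ell$ be the component of $\sigma$ in the spherical harmonics of degree $\ell$, and let $P_\ell$ be the Legendre polynomials. Put $[x,y]=|x-y|/2$. For $\sigma$ of mass zero,
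\begin{equation}\label{eq:green}
 \norm\sigma_*^2=\sum_{\ell\ge1}\frac{\norm{\sigma_\ell}_{L^2(m)}^2}{\ell(\ell+1)}
 =\iint\Gcal\,\dd\sigma\,\dd\bar\sigma,
\end{equation}
where
\[
 \Gcal(x,y)=\sum_{\ell\ge1}\frac{2\ell+1}{\ell(\ell+1)}P_\ell(x\cdot y)=-2\log[x,y]-1.
\]
We use the integral form only when $|\sigma|$ has finite logarithmic energy. Duality between $L^1(\nu)$ and $L^\infty(\nu)$ gives
\begin{equation}\label{eq:dual}
 A(\nu)=\sup_{|\psi|\le1}\norm{(\psi-\nu(\psi))\nu}_*.
\end{equation}

\begin{lemma}\label{lem:round}
There is a function $\psi$ with $|\psi|\le1$, $\norm{\psi-m(\psi)}_*=A_*$, and $\norm{\psi_1}_{L^2(m)}^2\ge3/4$. For real observables, $A_*^2=2\log2-1$.
\end{lemma}

\begin{proof}
For real observables, spherical symmetrization reduces \eqref{eq:def-A} to monotone functions of $s=(1-x_3)/2$. This variable is uniform on $[0,1]$, and $E(v)^2=\int_0^1s(1-s)v'(s)^2\,\dd s$. We may therefore take $\psi=\sign(p-s)$ for some $0<p<1$. With $q=1-p$, integration by parts and Cauchy--Schwarz give
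\[
 \norm{\psi-m(\psi)}_*^2=4\int_0^1\frac{(\min(s,p)-sp)^2}{s(1-s)}\,\dd s
 =4pq\big(\phi(p)+\phi(q)-1\big),
\]
where
\[
 \phi(p)=\frac{1-p}p\log\frac1{1-p}=1-\sum_{k\ge1}\frac{p^k}{k(k+1)}.
\]
Since $\phi$ is concave, the maximum is $2\log2-1$, attained at $p=1/2$. Then $\psi=\sign x_3$, and $\psi_1=\frac32x_3$ has squared norm $3/4$.

For complex observables, an extremal $\psi$ exists because $L^2$ embeds compactly in $W^{-1,2}$. The test function $x_1+ix_2$ gives $A_*^2\ge3\pi^2/64>5/12$. If $w=\norm{\psi_1}_2^2$, then \eqref{eq:green} gives $A_*^2\le w/2+(1-w)/6$. Hence $w>3/4$.
\end{proof}

\begin{proposition}\label{prop:hersch}
If $\nu$ is a balanced probability on $S^2$ with $\norm{\nu-m}_*<\infty$, then
\[
 A(\nu)^2\ge A_*^2+\tfrac1{30}\norm{\nu-m}_*^2.
\]
\end{proposition}

\begin{proof}
The heat semigroup preserves balanced probabilities and approximates $\nu$ in $\norm\cdot_*$. By \eqref{eq:stability}, we may assume that $\nu$ has a smooth density. Put $\sigma=\nu-m$, so that $\sigma_0=\sigma_1=0$.

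Take $\psi$ from Lemma~\ref{lem:round}, and set $\xi=\psi-m(\psi)$, $u=(-\Delta)^{-1}\xi$, and $w_\ell=\norm{\xi_\ell}_2^2$. Then $w_1\ge3/4$ and $\sum_{\ell\ge2}w_\ell\le1/4$. For a rotation $R$, let $\xi_R=\xi\circ R$, $u_R=u\circ R$, and $c_R=\nu(\xi_R)=\sigma(\xi_R)$. We have
\[
 (\xi_R-c_R)\nu=\xi_Rm+\theta_R,\qquad\theta_R=(\xi_R\sigma-c_Rm)-c_R\sigma.
\]
Apply \eqref{eq:dual} to $\psi\circ R$, and let $\E$ denote the Haar average over $R$. This gives
\begin{equation}\label{eq:expand}
 A(\nu)^2\ge A_*^2+2\re\E\,\theta_R(\bar u_R)+\E\norm{\theta_R}_*^2.
\end{equation}

Schur orthogonality gives $\E\,\xi_R(x)\overline{\xi_R(y)}=\sum_\ell w_\ell P_\ell(x\cdot y)$. The same formula holds for $\E\,\xi_R(x)\overline{u_R(y)}$, with $w_\ell$ divided by $\ell(\ell+1)$. In particular $\E\,\xi_R\bar u_R$ is constant, so $\sigma$ annihilates it. Also $m(u_R)=0$. Therefore
\begin{equation}\label{eq:cross}
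 \E\,\theta_R(\bar u_R)=-\E\,\sigma(\xi_R)\sigma(\bar u_R)
 =-\sum_{\ell\ge2}\frac{w_\ell}{2\ell+1}\frac{\norm{\sigma_\ell}_2^2}{\ell(\ell+1)}
 \ge-\frac1{20}\norm\sigma_*^2.
\end{equation}
Since $\nu$ is balanced and $|P_\ell|\le1$,
\begin{equation}\label{eq:cR}
 \E|c_R|^2=\sum_{\ell\ge2}w_\ell\iint P_\ell(x\cdot y)\,\dd\nu\,\dd\nu\le\frac14.
\end{equation}

The kernel $\Gcal$ has mean zero in each variable. Each product $P_\ell(x\cdot y)\Gcal(x,y)$ is positive definite, by the addition formula. Hence
\[
 \E\norm{\xi_R\sigma-c_Rm}_*^2
 =\sum_{\ell\ge1}w_\ell\iint P_\ell(x\cdot y)\Gcal\,\dd\sigma\,\dd\sigma
 \ge\frac34\iint(x\cdot y)\Gcal\,\dd\sigma\,\dd\sigma.
\]
By the recurrence $(2\ell+1)tP_\ell=(\ell+1)P_{\ell+1}+\ell P_{\ell-1}$, the coefficient of $P_\ell$ in $(x\cdot y)\Gcal$, for $\ell\ge2$, is
\[
 \frac1{\ell-1}+\frac1{\ell+2}\ge\frac{2\ell+1}{\ell(\ell+1)}.
\]
As $\sigma_0=\sigma_1=0$, the last integral is at least $\norm\sigma_*^2$. Minkowski's inequality and \eqref{eq:cR} now give
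\[
 \big(\E\norm{\theta_R}_*^2\big)^{1/2}\ge\tfrac{\sqrt3-1}2\norm\sigma_*.
\]
Insert this and \eqref{eq:cross} in \eqref{eq:expand}, and use $1-\sqrt3/2-1/10>1/30$.
\end{proof}

\section{Resultants and degenerating families}\label{sec:resultant}

For a rational map, $b_f$ can be computed exactly from the resultant. We then approximate $A_f$ by a finite-dimensional maximum that can be followed along a family.

\subsection{The resultant identity}

Represent points of $S^2$ by unit vectors of $\C^2$. Then $[z,y]=|z\wedge y|$ and $\int\log[z,y]\,\dd m(y)=-1/2$.

\begin{lemma}\label{lem:identity}
For every $f\in\Rat_d$, we have $b_f^2=\rho(f)$.
\end{lemma}

\begin{proof}
Let $I=\int\log\norm F\,\dd m$. For a unit vector $y$, factor
\[
 y\wedge F(z)=c_y\prod_{i=1}^d\big(a_i(y)\wedge z\big),
\]
where the unit vectors $a_i(y)$ represent the preimages of $y$. Taking logarithms of absolute values and integrating in $z$ and $y$ gives $\int\log|c_y|\,\dd m=I+(d-1)/2$. Computing $|\Res(y\wedge F,y'\wedge F)|$ in two ways gives
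\[
 [y,y']^d\,|\Res F|=|c_y|^d|c_{y'}|^d\prod_{i,j}[a_i(y),a_j(y')].
\]
Take logarithms and integrate in $y$ and $y'$. The average of $d^{-1}\sum_i\delta_{a_i(y)}$ is $m_1$, and \eqref{eq:green} gives $\iint\log[z,w]\,\dd m_1\dd m_1=-(b_f^2+1)/2$. Thus
\[
 -\frac d2+\log|\Res F|=2dI+d(d-1)-\frac{d^2}2(b_f^2+1),
\]
which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resultant}]
Here $\kappa=1$ and $r\le2^{-1/2}$. For every conjugate $g$ of $f$, \eqref{eq:stability} and \eqref{eq:b-mu} give
\[
 A_f=A_g\le A_*+\frac{2b_g}{1-r}\le A_*+7b_g.
\]
If $\mu_g$ is balanced, Proposition~\ref{prop:hersch} and \eqref{eq:b-mu} give
\[
 A_f^2\ge A_*^2+\frac{b_g^2}{30(1+r)^2}\ge A_*^2+\frac{b_g^2}{90}.
\]
Lemma~\ref{lem:identity} now proves $\rho[f]\ge0$ and \eqref{eq:two-sided}.

Normalize $F$ so that its largest coefficient has modulus one; say this coefficient belongs to $P$. Then $\log\norm F\le\log(\sqrt2(d+1))\le d$. Writing $P=c\prod(a_i\wedge z)$ with unit $a_i$, we have $1\le|c|2^{d/2}$. Hence $I\ge\log|c|-d/2\ge-d$. It follows that
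\begin{equation}\label{eq:rho-res}
 \big|\rho(f)+2d^{-2}\log|\Res F|\big|\le5.
\end{equation}
Taking infima over the conjugacy class and using \eqref{eq:two-sided} gives \eqref{eq:res}.
\end{proof}

\subsection{Asymptotics along a family}

For a real symmetric $D\times D$ matrix $\Gamma$, put
\[
 \Qcal(\Gamma)=\frac1{D^2}\max_{|\psi_i|\le1}\sum_{i,j}\Gamma_{ij}
 (\psi_i-\langle\psi\rangle)\overline{(\psi_j-\langle\psi\rangle)},\qquad
 \langle\psi\rangle=\frac1D\sum_i\psi_i.
\]
The $\psi_i$ are real or complex according to the choice of observables.

\begin{lemma}\label{lem:finite}
Let $g=f^N$ and $D=d^N$. Suppose that the disc $\{|w-y|<2\varepsilon\}\subset\C$ contains neither $g(\infty)$ nor a critical value of $g$. Let $a_1,\dots,a_D$ be the preimages of $y$, and set
\[
 \Gamma_{ij}=-2\log|a_i-a_j|\quad(i\ne j),\qquad
 \Gamma_{ii}=2\log\big(|g'(a_i)|/\varepsilon\big).
\]
Then $|A(m_N)-\Qcal(\Gamma)^{1/2}|\le C(y,\varepsilon)$.
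\end{lemma}

\begin{proof}
Let $\lambda$ be the uniform probability on $|w-y|=\varepsilon$. Let $\phi_i$ be the inverse branches of $g$ on the disc, and put $\lambda_i=(\phi_i)_*\lambda$ and $\nu=D^{-1}\sum\lambda_i$. By \eqref{eq:contraction}, $\norm{\nu-m_N}_*\le\norm{\lambda-m}_*<\infty$. In view of \eqref{eq:stability}, it suffices to estimate $A(\nu)$.

Given $|\psi|\le1$, put $\psi_i=\lambda_i(\psi)$. The supports of the $\lambda_i$ are disjoint, so every vector with $|\psi_i|\le1$ arises in this way. The trace inequality on a disc and conformal invariance give $\norm{v-\lambda_i(v)}_{L^1(\lambda_i)}\le CE(v)$. Hence $\norm{(\psi-\psi_i)\lambda_i}_*\le C$. By \eqref{eq:dual}, $A(\nu)$ differs by at most $C$ from
\[
 \max_{|\psi_i|\le1}\Big\lVert D^{-1}\sum_i(\psi_i-\langle\psi\rangle)\lambda_i\Big\rVert_*.
\]
For measures of mass zero with compact support in $\C$, we may replace $\Gcal$ in \eqref{eq:green} by $-2\log|z-w|$. The functions $\log|\phi_i(z)-\phi_j(w)|$, for $i\ne j$, and $\log|(\phi_i(z)-\phi_i(w))/(z-w)|$ are harmonic in each variable. Also $\iint\log|z-w|\,\dd\lambda\,\dd\lambda=\log\varepsilon$. The mean value property gives $-2\iint\log|z-w|\,\dd\lambda_i\,\dd\lambda_j=\Gamma_{ij}$. The displayed maximum is therefore $\Qcal(\Gamma)^{1/2}$.
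\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Fix $N$ and let $g_t=f_t^N$. The critical values of $g_t$ and the point $g_t(\infty)$ are given by convergent Puiseux series, or equal $\infty$. As $t\to0$ they converge to a finite subset of $S^2$. Choose $y\in\C$ outside this set. Lemma~\ref{lem:finite} then applies with a fixed $\varepsilon$ for all small $t$.

The preimages $a_i(t)$ of $y$ are distinct convergent Puiseux series. Thus $\Gamma(t)=\gamma\log(1/|t|)+O(1)$, where
\[
 \gamma_{ij}=2\ord_t(a_i-a_j)\quad(i\ne j),\qquad\gamma_{ii}=-2\ord_tg_t'(a_i).
\]
Writing $m_{N,t}=d^{-N}g_t^*m$, we obtain $A(m_{N,t})^2/\log(1/|t|)\to\alpha_N:=\Qcal(\gamma)$.

The normalized resultant of $f_t$ is comparable to a power of $|t|$. So \eqref{eq:rho-res} gives $b_{f_t}^2\le C\log(1/|t|)$ for small $t$. By \eqref{eq:stability} and \eqref{eq:b-mu},
\[
 |A_{f_t}-A(m_{N,t})|\le Cd^{-N/2}\sqrt{\log(1/|t|)},
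\]
with $C$ independent of $N$. Hence $\alpha$ exists, and
\begin{equation}\label{eq:alphaN}
 \alpha=\lim_{N\to\infty}\alpha_N,\qquad|\sqrt\alpha-\sqrt{\alpha_N}|\le Cd^{-N/2}.
\end{equation}

Finally, $\mathcal M_d$ is an affine variety whose coordinate ring is generated by finitely many invariants $T/\Res^k$, with $T$ homogeneous of degree $2dk$ \cite{Sil98}. Along the family these are meromorphic in $t$. If none has a pole at $0$, then $[f_t]$ stays bounded and $\alpha=0$. Otherwise $[f_t]\to\infty$. In that case the bound $|T/\Res^k|\le C|\res[f_t]|^{-k}$ and \eqref{eq:res} give $\alpha>0$.
\end{proof}

\section{The minimum in large degree}\label{sec:minimum}

Both bounds in Theorem~\ref{thm:minimum} come from the potential $p_F=\log\norm F^2$ on $S^2$. It satisfies
\begin{equation}\label{eq:potential}
 \Delta p_F=J_f-d,\qquad b_f=E(p_F)/d.
\end{equation}
We show that its energy cannot be small, although its oscillation can stay bounded.

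\subsection{The lower bound}

The obstruction in the next proof is Calabi's rank criterion \cite{Cal53}.

\begin{lemma}\label{lem:lower}
There is an absolute $c>0$ such that $b_f^2\ge c/d$ for all $d\ge2$ and $f\in\Rat_d$.
\end{lemma}

\begin{proof}
Otherwise there are lifts $F_j$, of degrees $d_j\ge2$, with $E(p_{F_j})^2/d_j\to0$. The disc $|z|<d_j^{-1/2}$ has measure $1/(d_j+1)$. By averaging, we can precompose $F_j$ with a rotation so that the Dirichlet integral of $p_{F_j}$ over this disc tends to zero.

Put $\Phi_j(z)=F_j(z/\sqrt{d_j},1)$ on the unit disc. After multiplying $F_j$ by a constant, the Poincar\'e inequality gives
\[
 \log\norm{\Phi_j(z)}^2-d_j\log(1+|z|^2/d_j)\longrightarrow0\quad\text{in }L^2.
\]
By subharmonicity the $\Phi_j$ are locally bounded. A subsequence converges to a holomorphic map $\Phi$ into $\C^2$. Its squared norm is either $e^{|z|^2}$ or $(1+|z|^2/d)^d$ for some $d\ge2$. In both cases the matrix of coefficients of $z^i\bar z^k$ has rank at least three. For $|\Phi_1|^2+|\Phi_2|^2$, with $\Phi_1,\Phi_2$ now denoting the two components of $\Phi$, that matrix has rank at most two. This is a contradiction.
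\end{proof}

\subsection{The upper bound}

Estimate \eqref{eq:stability} alone would give an error of order $d^{-1/2}$ at best. Kato's inequality gives a better one.

\begin{lemma}\label{lem:kato}
For every $f\in\Rat_d$, we have $A_f^2\le A_*^2+3\osc(p_F)/(d-1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:potential}, the measure $\nu=m_k$ equals $(1+\Delta g)m$, where $g=\sum_{j<k}d^{-j-1}p_F\circ f^j$. Thus $\omega:=\osc g\le\osc(p_F)/(d-1)$.

For a smooth $\psi$ with $|\psi|\le1$, solve $(-\Delta v)m=(\psi-\nu(\psi))\nu$ with $\nu(v)=0$. Then $\norm{\Delta v}_{L^1(m)}\le1$, since the variance of $\psi$ is at most one. Also
\[
 T:=\norm{(\psi-\nu(\psi))\nu}_*^2=E(v)^2=\nu(\psi\bar v)\le\nu(|v|).
\]
The function $u=(|v|^2+\varepsilon^2)^{1/2}$ satisfies $\Delta u\ge-|\Delta v|$. Since $\Delta u$ has mean zero,
\[
 (\nu-m)(u)=\int g\,\Delta u\,\dd m\le\omega\int(\Delta u)^-\,\dd m\le\omega.
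\]
Letting $\varepsilon\to0$ gives $\nu(|v|)\le m(|v|)+\omega$. Moreover $|m(v)|=|\int g\,\Delta v\,\dd m|\le\omega/2$. Therefore
\[
 T\le m(|v-m(v)|)+\tfrac32\omega\le A_*\sqrt T+\tfrac32\omega\le\tfrac12(A_*^2+T)+\tfrac32\omega.
\]
Smooth $\psi$ suffice in \eqref{eq:dual}, so $A(m_k)^2\le A_*^2+3\omega$. Let $k\to\infty$, using \eqref{eq:stability} and \eqref{eq:b-mu}.
\end{proof}

To construct maps with bounded oscillation, we distribute well separated monomials alternately between $P$ and $Q$. Ramey and Ullrich \cite{RU91} used a similar device for Bloch functions.

\begin{lemma}\label{lem:flat}
For every $d\ge2$ there is $f\in\Rat_d$ with $\osc(p_F)\le C$, where $C$ is absolute.
\end{lemma}

\begin{proof}
We may assume $d\ge4$. Let $N\ge0$ be the largest integer with $d-8N^2\ge2\sqrt d$. List the numbers $4i^2$ and $d-4i^2$, for $0\le i\le N$, as $0=k_0<\dots<k_{2N+1}=d$. With $w_i=\min(k_{i+1},d-k_i)$, we have
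\begin{equation}\label{eq:gaps}
 4w_i\le(k_{i+1}-k_i)^2\le288w_i.
\end{equation}
Indeed, for $i<N$ the gap is $4(2i+1)$ and $w_i=4(i+1)^2$. The case $i>N$ is symmetric. The middle gap lies between $2\sqrt d$ and $12\sqrt d$, and $d/2\le w_N\le d$.

Define
\[
 H_i=\Big(\frac d{k_i}\Big)^{k_i/2}\Big(\frac d{d-k_i}\Big)^{(d-k_i)/2}z_0^{k_i}z_1^{d-k_i},\qquad
 P=\sum_{i\text{ even}}H_i,\quad Q=\sum_{i\text{ odd}}H_i,
\]
where a factor with exponent zero is omitted. At a unit vector with $x=d|z_0|^2\in(0,d)$, we have $\log|H_i|^2=\phi(k_i)$, where
\[
 \phi(k)=k\log\frac xk+(d-k)\log\frac{d-x}{d-k}\le0,\qquad
 \phi''(k)=-\frac1k-\frac1{d-k}.
\]
Choose $j$ maximizing $|H_j|$. For $i>j$, concavity gives $\phi'(k_i)\le0$. Since $\phi''\le-1/w_i$ on $(k_i,k_{i+1})$, \eqref{eq:gaps} gives $\phi(k_{i+1})\le\phi(k_i)-2$. The same argument applies to the left of $j$. Hence $|H_i|\le e^{1-|i-j|}|H_j|$ for $i\ne j$. The other terms having the parity of $j$ therefore sum to at most $|H_j|/\sinh1<\frac67|H_j|$ in modulus, and
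\[
 \tfrac17|H_j|\le\norm F\le5.
\]

It remains to bound $|H_j|$ below. By symmetry assume $x\le d/2$, and choose $i$ with $k_i\le x\le k_{i+1}$. The inequality $\log t\ge1-1/t$ gives
\[
 -\phi(k_i)\le\frac{d(x-k_i)^2}{x(d-x)}\le\frac{2(x-k_i)^2}x
 \le\frac{2(k_{i+1}-k_i)^2}{k_{i+1}}\le576.
\]
Thus $\norm F$ lies between two absolute positive constants, and by continuity this holds for $x=0$ and $x=d$ as well. In particular, $P$ and $Q$ have no common zero on the sphere, so $f$ has degree $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimum}]
The minimum exists by \cite[Corollary 6.7]{FK}. Lemmas~\ref{lem:identity} and \ref{lem:lower} give $\rho[f]\ge c/d$, so the lower bound follows from \eqref{eq:two-sided}. Lemmas~\ref{lem:kato} and \ref{lem:flat} give the upper bound.

A Latt\`es map $f$ is the quotient of an affine endomorphism of a complex torus by a finite group of rotations about the origin \cite{Mil06}. Its equilibrium measure is the image of Haar measure. Multiplication by $2$ commutes with the rotations, so it descends to a Latt\`es map of degree $4$ with the same equilibrium measure. By the lower bound in degree $4$, every Latt\`es map satisfies $A_f^2\ge A_*^2+c/4$. This exceeds the minimum in degree $d$ once $d>4C/c$.
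\end{proof}

\section{Compactness in higher dimensions}\label{sec:uqr}

In place of the resultant identity, we compare $b_f$ with the geometric quantity $L(f)$. A topological argument then replaces M\"obius normalization on manifolds that are not simply connected.

\subsection{The scale of a map}

We use two standard facts about a nonconstant $K$-quasiregular map $f$ of $M$. First, let $0<t<t'\le\tau$. The Sobolev inequality on the spheres $\partial B(x,s)$, integrated against $\dd s/s$, gives some $s\in(t,t')$ with
\begin{equation}\label{eq:spheres}
 \big(\diam f(\partial B(x,s))\big)^n\le\frac{C_MK}{\log(t'/t)}\int_{B(x,t')}J_f\,\dd m.
\end{equation}
Second, let $D$ be an open ball with $f(\partial D)\subset D'$, where $D'$ is a closed ball of radius at most $\tau$. Since $f$ is open and $M\setminus D'$ is connected,
\begin{equation}\label{eq:dichotomy}
 f(D)\subset D'\qquad\text{or}\qquad f(D)\supset M\setminus D'.
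\end{equation}

\begin{proposition}\label{prop:scale}
There are $c,C>0$, depending only on $M$ and $K$, such that
\begin{equation}\label{eq:scale}
 \frac cd\,L(f)^{(n-1)/n}\le1+b_f\le CL(f)^{(n-1)/n},\qquad f\in\Ucal.
\end{equation}
A subset of $\Ucal$ is relatively compact if and only if $b_f$ is bounded on it.
\end{proposition}

\begin{proof}
Write $\delta=\delta(f)$. For $t\le\tau^2$, let $u$ be the logarithmic cutoff equal to one on $B(x,t)$ and zero outside $B(x,\sqrt t)$. Then $m(u)+E(u)\le C(\log(1/t))^{-(n-1)/n}$. Testing $m_1-m$ against $u$ gives
\[
 \int_{B(x,t)}J_f\,\dd m\le\eta(t):=Cd(1+b_f)\big(\log(1/t)\big)^{-(n-1)/n}.
\]
Suppose that $\eta(t)$ is below a small constant $\eta_0(M,K)<1/2$, and apply \eqref{eq:spheres} with radii $t/2$ and $t$. The image of $B(x,t)$ has measure less than $1/2$, which excludes the second case of \eqref{eq:dichotomy}. Hence
\begin{equation}\label{eq:modulus}
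 \diam f(B(x,t/2))\le C\eta(t)^{1/n}\le\tau.
\end{equation}
If $4\delta\le\tau^2$, the definition of $\delta$ forces $\eta(4\delta)\ge\eta_0$. This is the lower bound in \eqref{eq:scale}. If $4\delta>\tau^2$, then $L(f)\le C$ and there is nothing to prove.

For the upper bound, note that $f$ maps each ball $B(x,\delta)$ into a normal chart. The reverse H\"older inequality for quasiregular maps \cite{BI83} gives $q=q(M,K)>1$ such that the $L^q$ mean of $J_f$ on $B(x,\delta/2)$ is at most $C$ times its mean on $B(x,\delta)$. Covering $M$ by such balls yields
\begin{equation}\label{eq:Lq}
 \norm{J_f/d}_{L^q(m)}\le C\delta^{-n}.
\end{equation}
Let $p=q'L(f)$, where primes denote conjugate exponents. Interpolation with $\norm{J_f/d}_1=1$ gives
\[
 \norm{J_f/d}_{p'}\le(C\delta^{-n})^{1/L(f)}\le C.
\]
Trudinger's inequality \cite{Tru67} states that $\norm{v-m(v)}_p\le Cp^{(n-1)/n}E(v)$. H\"older's inequality then gives $b_f\le Cp^{(n-1)/n}$, which completes \eqref{eq:scale}.

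The space $\Ucal$ is closed in $C(M,M)$. Indeed, uniform convergence preserves the degree and, by Reshetnyak's theorem \cite[Section VI.8]{Ric93}, the dilatation bound for each iterate. If $b_f$ is bounded on a family, \eqref{eq:modulus} gives equicontinuity. Conversely, $L(f)$ is bounded on an equicontinuous family, and hence so is $b_f$.
\end{proof}

\begin{lemma}\label{lem:continuity}
If $f_j\to f$ in $\Ucal$, then $\norm{\mu_{f_j}-\mu_f}_*\to0$ and $A_{f_j}\to A_f$.
\end{lemma}

\begin{proof}
Fix $k$. Since $f_j^k\to f^k$ uniformly, the Jacobians of $f_j^k$ converge as measures to that of $f^k$ \cite[Section VI.8]{Ric93}. They are bounded in $L^q$ by \eqref{eq:Lq}, so they converge weakly in $L^q$. The embedding $W^{1,n}\subset L^{q'}$ is compact. Hence the corresponding measures $m_k$ converge in $\norm\cdot_*$. The numbers $b_{f_j}$ are bounded, so the error in \eqref{eq:b-mu} tends to zero as $k\to\infty$, uniformly in $j$. Now apply \eqref{eq:stability}.
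\end{proof}

\subsection{The topology of the manifold}

A very small $\delta(f)$ produces a small ball whose image covers almost all of $M$. The first conclusion below is known \cite{PS}; its proof also sets up the second.

\begin{lemma}\label{lem:topology}
There is $\delta_0=\delta_0(M,d,K)>0$ with the following property. If $f\in\Ucal$ and $\delta(f)<\delta_0$, then $M$ is a rational homology sphere. If in addition $M$ is not simply connected, then $\norm{\mu_f-m}_*\le C(M,d,K)A_f$.
\end{lemma}

\begin{proof}
Let $\delta=\delta(f)$ and $\mu=\mu_f$. Choose $x_0$ with $\diam f(B(x_0,2\delta))>\tau$, and apply \eqref{eq:spheres} with radii $2\delta$ and $\tau$. For small $\delta_0$ this gives a ball $D\supset B(x_0,2\delta)$ such that $f(\partial D)$ lies in a closed ball $D'$ of radius $\tau/10$. By \eqref{eq:dichotomy}, $f(D)\supset M\setminus D'$. Coning off $f|_{\partial D}$ inside $D'$ extends $f|_{\overline D}$ to a map $S^n\to M$. Its degree, computed at a point outside $D'$, is positive. By Poincar\'e duality, the rational cohomology of $M$ injects into that of $S^n$.

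Now suppose that $M$ is not simply connected. Choose $x$ with $\mu(B(x,\tau/4))\ge c_M>0$. One of the balls $B(x,\tau/2)$ and $B(x,\tau)$ either contains $D'$ or is disjoint from it. Call this ball $B$.

We claim that $f^{-1}(B)$ is disconnected. Lift $f|_{\overline D}$ to a map $\tilde f$ into the universal cover $\tilde M$. Then $\tilde f(\partial D)$ lies in a single lift $\tilde D'$ of $D'$. As in \eqref{eq:dichotomy}, $\tilde f(D)\supset\tilde M\setminus\tilde D'$. Choose a lift $\tilde B$ of $B$ disjoint from $\tilde D'$, and put $V=\tilde f^{-1}(\tilde B)\subset D$. This set is nonempty, and it is open and closed in $f^{-1}(B)$. If $D'\subset B$, then $\partial D\subset f^{-1}(B)\setminus V$. If $D'\cap B=\emptyset$, then a second lift of $B$ also has preimages in $D$. In either case $V\ne f^{-1}(B)$, which proves the claim.

It follows that $f\colon V\to B$ is proper of some degree $k$ with $1\le k\le d-1$. Let $w\in\Dcal$ be nonnegative with compact support in $B$, and set $u=\mathbf1_V\cdot(w\circ f)\in\Dcal$. The balance relation gives $\mu(u)=(k/d)\mu(w)$ and $\mu(V)\le k/d$. Also $E(u)^n\le KdE(w)^n$. Since $u$ vanishes off $V$,
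\[
 d^{-2}\mu(w)\le\mu(M\setminus V)\mu(u)\le\norm{u-\mu(u)}_{L^1(\mu)}\le(Kd)^{1/n}A_fE(w).
\]
Take $v$ with $m(v)=0$ and $E(v)\le1$. Let $\chi$ be a cutoff supported in $B$ and equal to one on $B(x,\tau/4)$, with $0\le\chi\le1$ and $|\dd\chi|\le C/\tau$. Then $w=\chi|v|$ has energy at most $C$, and
\[
 c_M|\mu(v)|\le\mu(w)+\norm{v-\mu(v)}_{L^1(\mu)}\le CA_f.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uqr}]
Continuity is Lemma~\ref{lem:continuity}. By \eqref{eq:stability}, \eqref{eq:b-mu}, and \eqref{eq:scale},
\[
 A_f\le A(m)+Cb_f\le CL(f)^{(n-1)/n}.
\]
Since $A_f$ is invariant under $H$, this proves the upper bound in \eqref{eq:uqr-growth}.

We claim that every class has a representative $g$ with
\begin{equation}\label{eq:representative}
 1+b_g\le CA_g.
\end{equation}
On $S^n$, choose $g$ with $\mu_g$ balanced and use Lemma~\ref{lem:spread} and \eqref{eq:b-mu}.

Suppose instead that $M$ is not a simply connected rational homology sphere. By \eqref{eq:scale}, we may decrease $\delta_0$ so that $\delta(g)<\delta_0$ implies $b_g\ge1$. For such $g$, Lemma~\ref{lem:topology} shows that $M$ is not simply connected and, together with \eqref{eq:b-mu}, gives \eqref{eq:representative}. The remaining maps have bounded $b_g$ and form a relatively compact set. The function $A_g$ is continuous, and it is positive by Lemma~\ref{lem:spread} because $\mu_g$ is non-atomic. It is thus bounded below on that set, and \eqref{eq:representative} follows.

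Combining \eqref{eq:representative} with \eqref{eq:scale} gives the lower bound in \eqref{eq:uqr-growth}. It also shows that each sublevel set in $\Ucal/H$ is a closed subset of the image of a compact subset of $\Ucal$. Hence it is compact.

Finally, let $M$ be arbitrary. If the equilibrium measures of a family do not accumulate at a point mass, then $s(\mu_f)$ is bounded below. A bound on $A_f$ then bounds $b_f$, by Lemma~\ref{lem:spread} and \eqref{eq:b-mu}, and Proposition~\ref{prop:scale} gives relative compactness. The converse follows from Lemma~\ref{lem:continuity} and non-atomicity.
\end{proof}

\section{Examples}\label{sec:examples}

The first example evaluates the limit in Theorem~\ref{thm:limit}. The second shows that the moduli spaces in Theorem~\ref{thm:uqr} can be noncompact in every dimension and degree.

\subsection{A quadratic family}

\begin{proposition}
For $f_t(z)=z(z-1)/(2(z-1)+t)$, we have $A_{f_t}^2\sim\log(1/|t|)$ as $t\to0$.
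\end{proposition}

\begin{proof}
The equation $f_t(z)=w$ reads $(z-1)(z-2w)=tw$. Away from $w=1/2$, its solutions are
\[
 \phi_0(w)=2w+O(t),\qquad\phi_1(w)=1+\frac{tw}{1-2w}+O(t^2).
\]
Choose a generic nonreal $y$. Its preimages under $f_t^N$ are $a_\beta=\phi_{\beta_1}\circ\dots\circ\phi_{\beta_N}(y)$, for $\beta\in\{0,1\}^N$. Their constant terms have the form $2^jy$ or $2^j$ with $j\ge0$, so none equals $1/2$.

On such points, $\phi_0$ preserves the order in $t$ of a difference, and $\phi_1$ raises it by one. The derivatives $\phi_0'$ and $\phi_1'$ have orders $0$ and $1$, and $\phi_0(w)-\phi_1(w')$ has order zero. Thus $\gamma_{\beta\beta'}$ is twice the number of ones in the longest common prefix of $\beta$ and $\beta'$.

Regard $\beta_1,\beta_2,\dots$ as independent fair binary digits. Then $\alpha_N=2\max S(\psi)$, over functions $\psi$ of the first $N$ digits with $|\psi|\le1$, where
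\[
 S(\psi)=\sum_w\big|\E\big[(\psi-c)\mathbf1_{[w]}\big]\big|^2,\qquad c=\E\psi.
\]
Here $w$ runs over words of length at most $N$ that end in $1$, and $[w]$ is the corresponding cylinder. The choice $\psi=2\beta_1-1$ gives $S=(1-2^{-N})/2$.

For the upper bound, decompose $\psi=c+a(2\beta_1-1)+\psi'$ orthogonally, and let $\eta=\norm{\psi'}_2$. Then $|c|^2+|a|^2+\eta^2\le1$. The word $1$ contributes $|a|^2/4$. By Cauchy--Schwarz, the longer words contribute at most $\E[W|\psi-c|^2]$, where $W=\sum_{k\ge2}2^{-k}\beta_k$. This variable is independent of $\beta_1$, with mean $1/4$ and variance $1/48$. Using $|\psi|\le1$, we get
\[
 \E[W|\psi-c|^2]\le\frac{1+|c|^2}4-2\re\big(\bar c\,\E[W\psi]\big)
 \le\frac{1-|c|^2}4+\frac{|c|\eta}{\sqrt{12}}.
\]
Hence $S\le\frac12-\frac12|c|^2-\frac14\eta^2+|c|\eta/\sqrt{12}\le\frac12$. So $1-2^{-N}\le\alpha_N\le1$, and \eqref{eq:alphaN} gives $\alpha=1$.
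\end{proof}

\subsection{Shrinking a conformal trap}

We use the conformal trap construction of Iwaniec and Martin \cite{IM96}. Let $\phi$ be an increasing piecewise linear covering of $\R/2\pi\mathbb Z$ of degree $d$, with $\phi(0)\ne0$. Require slope one near $\theta_0=0$ and near the points $\theta_1,\dots,\theta_d$ of $\phi^{-1}(0)$. On $S^n\subset\C\times\R^{n-1}$, set
\[
 g(se^{i\theta},x')=(se^{i\phi(\theta)},x'),\qquad p_j=(e^{i\theta_j},0).
\]
This map is Lipschitz and $K$-quasiregular for some $K$, and it has degree $d$. For small $\varepsilon_0$, it is an isometry on each of the disjoint balls $B_j=B(p_j,\varepsilon_0)$, and $g^{-1}(B_0)=B_1\cup\dots\cup B_d$.

For $\varepsilon<\varepsilon_0/2$, let $T=B(p_0,\varepsilon)$. Let $\Phi_\varepsilon$ be inversion in $\partial T$ followed by a reflection fixing $p_0$, and put $f_\varepsilon=\Phi_\varepsilon\circ g$. This map is conformal on every $B_j$. It sends the complement of $B_1\cup\dots\cup B_d$, and in particular $T$, into $T$. Each orbit therefore leaves $B_0\cup\dots\cup B_d$ at most once, and $f_\varepsilon\in\Ucal_{d,K}(S^n)$.

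Since $f_\varepsilon$ maps $T$ injectively into itself, the balance relation gives $\mu_{f_\varepsilon}(T)=0$. Each closed ball $\overline B(p_j,\varepsilon)$, $j\ge1$, is mapped bijectively onto $S^n\setminus T$, so it has mass $1/d$. A logarithmic cutoff between $\overline B(p_1,\varepsilon)$ and $\partial B_1$ gives $A_{f_\varepsilon}\ge c(\log(1/\varepsilon))^{(n-1)/n}$. On the other hand, $f_\varepsilon$ is $C\varepsilon^{-2}$-Lipschitz, so \eqref{eq:uqr-growth} gives the matching upper bound. Thus
\[
 A_{f_\varepsilon}\asymp\big(\log(1/\varepsilon)\big)^{(n-1)/n},
\]
and the classes $[f_\varepsilon]$ leave every compact subset of $\Ucal_{d,K}(S^n)/H$.

\end{document}
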